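\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rk}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dKR}{d_{\mathrm{KR}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Po}{Po}

\title{Extremes for the inradius in an arbitrary stationary\\
Poisson hyperplane tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cells of a stationary Poisson hyperplane tessellation of
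$\RR^d$, with any directional distribution $\varphi$, whose incentres lie in a
convex window $\rho W$, and let $\rho$ tend to infinity. We find the limit laws
of the smallest inradii for every $\varphi$. The largest inradius has the Gumbel
limit known from the isotropic case if and only if $\varphi(V)<\dim V/d$ for
every nontrivial subspace $V$. Otherwise we find its growth rate and, under a
logarithmic regularity condition, the limit laws of the largest order
statistics, which come from a cascade of Poisson processes. In the isotropic
case we show that the error of the Poisson process approximation has exact order
$\rho^{-1}\log^2\rho$, which improves a bound of Otto.
\end{abstract}

\textbf{AMS Subject Classifications}\quad 60D05 -- 60G70 -- 60G55 -- 60F05

\section{Introduction}

\paragraph{The Poisson hyperplane tessellation}
Fix $d\ge2$ and an even probability measure $\varphi$ on the unit sphere of
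$\RR^d$ which is not concentrated on a proper linear subspace. Write
$H(u,\tau):=\{x:\langle x,u\rangle=\tau\}$, and let $X$ be the Poisson process
of hyperplanes with intensity measure
\begin{equation}\label{eq:mu}
  \mu:=\int\!\!\int_{\RR}\ind{H(u,\tau)\in\cdot\,}\,d\tau\,\varphi(du).
\end{equation}
Up to a change of scale, every nondegenerate stationary Poisson hyperplane
process has this form. The process is \emph{isotropic} when $\varphi$ is
uniform. It divides $\RR^d$ into polytopes, called \emph{cells}. The mean number
of cells per unit volume is
\[
  \gamma=\frac1{d!}\int\nabla(u_1,\dots,u_d)\,\varphi^d(du),
\]
where $\nabla(u_1,\dots,u_k)$ is the $k$-volume of the parallelepiped spanned by
$u_1,\dots,u_k$; see \cite[Section~10.3]{SW}. The \emph{inradius} $R(C)$ of a
polytope $C$ is the largest radius of a ball in $C$. Several balls may attain
it, and we take the \emph{incentre} $z(C)$ to be the lexicographically smallest
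of their centres.

Chenavier and Hemsley \cite{CH} found the limit laws of the smallest and largest
inradii in a growing disc for the isotropic tessellation of the plane. They also
proved that the cells of smallest inradius are triangles with high probability.
Otto \cite{O} extended their result on large inradii to isotropic tessellations
of any dimension, as a Poisson process approximation with a rate, and treated
other size functionals too. Schulte and Th\"ale \cite{ST} obtained the limit law
of the least area of a triangular cell, and Bonnet \cite{B} studied the typical
cell conditioned to be small. We know of no earlier limit theorem for extreme
inradii in a window without isotropy. Chenavier and Hemsley expected their
result on large inradii to carry over to that setting, and regarded the case of
small inradii as less clear. We treat both, and find that both can change form.

\paragraph{Potential applications}
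Apart from boundary effects, the largest inradius is the amount by which the
hyperplanes must be thickened on each side to cover the window. When a random
partition favours certain normals, such as coordinate or sparse vectors, our
results say how strong this preference can be before the covering threshold
changes.

\subsection{Contributions}
Let $W$ be a compact convex set with interior points. Among the cells with
$z(C)\in\rho W$, let $m_\rho[j]$ be the $j$-th smallest inradius and $M_\rho[j]$
the $j$-th largest, counted with multiplicity. We write $x|V$ for the orthogonal
projection onto a linear subspace $V$, $\lambda_V$ for Lebesgue measure on $V$,
and $\lambda_d$ for Lebesgue measure on $\RR^d$.

The small inradii depend on the linear relations between normals. Let $\cC_k$ be
the set of \emph{circuits of rank $k$}, that is, of linearly dependent tuples
$u=(u_0,\dots,u_k)$ of unit vectors of which any $k$ are independent. Let $L(u)$
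be the span of $u$. Any $d+1$ unit vectors contain a circuit, so we may define
\[
  q:=\max\{k:\varphi^{k+1}(\cC_k)>0\},\qquad
  \chi:=\frac2{q!}\int_{\cC_q}\nabla(u_1,\dots,u_q)\,
  \lambda_{L(u)}(W|L(u))\,\varphi^{q+1}(du).
\]

The large inradii depend on the mass that $\varphi$ gives to subspaces. Put
\[
  \beta:=\max_{V\ne\{0\}}\frac{\varphi(V)}{\dim V}\ \ge\ \frac1d .
\]
The maximum is attained (Lemma~\ref{Le:volume}). Call a subspace $V$
\emph{critical} if $\varphi(V)=\beta\dim V$. Since
$\varphi(V+V')\ge\varphi(V)+\varphi(V')-\varphi(V\cap V')$, sums of critical
subspaces are critical. Hence there is a largest critical subspace $V_*$. One of
our statements assumes that, for every critical $V$,
\begin{equation}\label{eq:log}
  \varphi\big(0<\dist(u,V)\le\varepsilon\big)=o\big(1/\log(1/\varepsilon)\big)
  \qquad\text{as }\varepsilon\to0 .
\end{equation}
This is automatic for $V=\{0\}$ and $V=\RR^d$. It holds for all $V$ if $\varphi$
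is a finite sum of atoms and of measures with bounded densities on the unit
spheres of subspaces.

\begin{Th}\label{Th:main}
Let $\varphi$ be any directional distribution as above and fix $j\ge1$. As
$\rho\to\infty$, the following hold.
\begin{enumerate}[(i)]
\item For every $t\ge0$,
\[
  \PP\big(m_\rho[j]>t\rho^{-q}\big)\longrightarrow
  \begin{cases}
    e^{-\chi t}\sum_{k=0}^{j-1}(\chi t)^k/k! & \text{if }q=d,\\
    e^{-\chi t} & \text{if }q<d.
  \end{cases}
\]
If $q<d$, then $\PP(m_\rho[1]=m_\rho[j])\to1$.
\item $2M_\rho[j]/\log\rho\to1/\beta$ in probability.
\item Assume \eqref{eq:log}, and let $N_t$ be the size of the Poisson cascade
constructed in Section~\ref{sec:large}. For every $t\in\RR$,
\[
  \PP\big(2M_\rho[j]\le\beta^{-1}\log\rho+t\big)\longrightarrow
  \begin{cases}
    \PP(N_t<j) & \text{if }V_*=\RR^d,\\
    \PP(N_t=0) & \text{if }V_*\ne\RR^d.
  \end{cases}
\]
These limits tend to $0$ as $t\to-\infty$ and to $1$ as $t\to\infty$. If
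$V_*\ne\RR^d$, then $\PP(M_\rho[1]=M_\rho[j])\to1$.
\end{enumerate}
\end{Th}

If $\varphi$ vanishes on proper subspaces, then $q=d$,
$\chi=2\gamma\lambda_d(W)$, $\beta=1/d$, and $N_t$ is Poisson with mean
$\gamma\lambda_d(W)e^{-t}$. The isotropic planar case is Theorem~1 of \cite{CH}
after a change of scale, with the centring used in Section~5 of that paper. In
general the limit of the maximum is not a Gumbel law. For example, let
$W=[0,1]^2$, and let $\varphi$ put half of its mass on $\{\pm e_1\}$ and spread
the rest uniformly. Then, with $y:=e^{-t/2}$,
\begin{equation}\label{eq:example}
  \PP\big(2M_\rho[1]\le2\log\rho+t\big)\longrightarrow
  \exp\Big(-\frac y2\Big(1-\frac{e^{-y/\pi}}{1+y/(2\pi)}\Big)\Big).
\end{equation}

\paragraph{The range and the rate of Poisson approximation}
Let $\xi_{\rho,t}$ be the process of the points
$(z(C)/\rho,\,2R(C)-d\log\rho)$ that lie in $W\times(t,\infty)$, as $C$ runs
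through the cells. Let $\zeta_t$ be a Poisson process on this set with intensity
$\gamma e^{-y}\,dx\,dy$. We compare them in the Kantorovich--Rubinstein distance
$\dKR$, recalled in Section~\ref{sec:prelim}.

\begin{Th}\label{Th:rate}
\begin{enumerate}[(i)]
\item We have
$\PP(2M_\rho[1]\le d\log\rho+t)\to\exp(-\gamma\lambda_d(W)e^{-t})$ for all
$t\in\RR$ if and only if
\begin{equation}\label{eq:SC}
  \varphi(V)<\frac{\dim V}{d}\qquad\text{for every subspace }
  V\ne\{0\},\RR^d .
\end{equation}
In that case $\dKR(\xi_{\rho,t},\zeta_t)=O(\rho^{-\varepsilon})$ for some
$\varepsilon>0$.
\item If $X$ is isotropic, then for every $t\in\RR$ there are $c_1,c_2>0$ such
that, for all large $\rho$,
\[
  c_1\,\frac{\log^2\rho}{\rho}\le\dKR(\xi_{\rho,t},\zeta_t)\le
  c_2\,\frac{\log^2\rho}{\rho}.
\]
\end{enumerate}
\end{Th}

With $n=\rho^d$, the rate in (ii) is $n^{-1/d}\log^2n$. The earlier bound
\cite[Theorem~1]{O} for the same distance is $O(n^{-\delta^*}\log^{d+1}n)$ with
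$\delta^*<1/d$. For instance, $\delta^*\approx0.158$ when $d=3$.

Condition \eqref{eq:SC} is the strict subspace concentration inequality, which
occurs in the logarithmic Minkowski problem \cite{BLYZ}. Its role here is
modelled on that of strict balance for subgraph counts in random graphs
\cite{Bol}. Our chains of critical subspaces are Jordan--H\"older filtrations in
the sense of slope stability, and we use them much as Bollob\'as and Wierman
\cite{BW} use gradings of graphs. Treating separately the pairs of cells which
are close or share a hyperplane is an idea from \cite{CH,O}. Without isotropy,
distant balls can be strongly correlated too. The main new estimate,
Lemma~\ref{Le:integral}, weighs this correlation against the volume of the set
of positions where it occurs.

\paragraph{The shape of cells with small inradius}
The facet normals of a simplex form a circuit of rank $d$, so almost surely no
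cell is a simplex when $q<d$. This is the only obstruction to extending
Theorem~2 of \cite{CH}.

\begin{Th}\label{Th:simplex}
If $q=d$, then for fixed $j$, with probability tending to one, the $j$ cells of
smallest inradius with incentre in $\rho W$ are simplices.
\end{Th}

\begin{Rk}
Theorem~\ref{Th:simplex} allows $\varphi$ to have atoms. For the typical cell
conditioned on a small inradius, Bonnet \cite{B} proved the analogous statement
when $\varphi$ is absolutely continuous, and showed that atoms can make it fail.
\end{Rk}

\begin{Rk}
Condition \eqref{eq:log} cannot be omitted from Theorem~\ref{Th:main}(iii). Let
$d=2$ and $\varphi(\{\pm e_1\})=\beta>1/2$, and suppose that
$g(\varepsilon):=\varphi(0<|\langle u,e_2\rangle|\le\varepsilon)$ satisfies
$g(\varepsilon)\log(1/\varepsilon)\to\infty$. The lines with
$|\langle u,e_2\rangle|\le1/\rho$ cross the first axis in a Poisson process of
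intensity $\beta+g(1/\rho)+O(\rho^{-2})$. An empty disc of radius $R$ centred in
$\rho W$ forces a gap of length $2R-O(1)$ in this process, within $O(\rho)$ of
the origin. Hence $2M_\rho[1]-\beta^{-1}\log\rho\to-\infty$ in probability. We
do not determine the fluctuations when \eqref{eq:log} fails.
\end{Rk}

\subsection{Layout}
Section~\ref{sec:prelim} contains notation and a Palm formula.
Section~\ref{sec:small} proves Theorem~\ref{Th:main}(i) and
Theorem~\ref{Th:simplex}. Section~\ref{sec:technical} develops a Poisson
approximation relative to a subspace. Section~\ref{sec:large} uses it to prove
the remaining statements. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Notation}
\begin{itemize}
\item $B(x,r)$ is a closed ball, $B_V(x,r)$ is a closed ball in the subspace
$V$, and $\Po(\alpha)$ is a Poisson variable with mean $\alpha$.
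\item The letter $c$ denotes positive constants which do not depend on $\rho$
and may change between occurrences. We always take $\rho$ large. ``With high
probability'' means with probability tending to one.
\item We also work in subspaces $U$ of $\RR^d$. There $Y$ denotes the Poisson
hyperplane process whose intensity measure, again written $\mu$, is given by
\eqref{eq:mu} with a finite even measure $\psi$ of mass $|\psi|$ in place of
$\varphi$. It is \emph{nondegenerate} if the support of $\psi$ spans $U$.
\item $[K]$ is the set of hyperplanes meeting $K$. Thus
$\mu([B(x,r)])=2r|\psi|$ and
\[
  \mu\big([B(x,r)]\cap[B(x',r)]\big)=h_r(x-x'),\qquad
  h_r(x):=\int(2r-|\langle x,u\rangle|)_+\,\psi(du).
\]
\item $\cV_r(Y):=\{x:Y\cap[B(x,r)]=\varnothing\}$ is the \emph{vacant set}. Its
points in different cells are more than $2r$ apart. If $x\in\cV_r(Y)$ and
$r\ge1$, then $B(x,1)\subset\cV_{r-1}(Y)$.
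\item For finite point processes, $\dKR(\xi,\zeta):=\sup_f|\EE f(\xi)-\EE
f(\zeta)|$. The supremum is over measurable $f$ with
$|f(\xi_1)-f(\xi_2)|\le\max\{\#(\xi_1\setminus\xi_2),\#(\xi_2\setminus\xi_1)\}$
for all configurations $\xi_1,\xi_2$. This distance dominates total variation.
It does not increase when both processes are restricted to a set or mapped by a
function.
\end{itemize}

\paragraph{A Palm formula for eroded cells}
Let $Y$ be nondegenerate, with cell intensity $\gamma_Y$. Let $\QQ$ be the law
of its typical cell, centred at the incentre. In the coordinates
$(z(C),C-z(C))$, the cells have intensity measure $\gamma_Y\lambda_U\otimes\QQ$.
The mean number of facets under $\QQ$ is finite \cite[Section~10.3]{SW}. We put
\[
  s:=s_0\log\rho ,
\]
with $s_0$ a large constant. By Lemma~\ref{Le:diameter}, the diameter has all
moments under $\QQ$, we have $\QQ(\diam>s)=O(\rho^{-2})$, and for every fixed
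$b$,
\begin{equation}\label{eq:diam}
  \text{with high probability, all cells meeting $B(0,b\rho)$ have diameter at
  most $s$.}
\end{equation}

Fix $r\ge0$. The \emph{core} of a cell $C$ with $R(C)>r$ is the polytope
$\{x:B(x,r)\subset C\}$. It has incentre $z(C)$ and inradius $R(C)-r$. For a
polytope $D$ with interior points, put $D^r:=D+B(0,r)$. Let $F(D)$ be the set of
facet hyperplanes of $D$, each moved outwards by $r$. Then
\begin{equation}\label{eq:core}
  D\text{ is a core of }Y\iff F(D)\subset Y\text{ and no hyperplane of $Y$ meets
  the interior of }D^r .
\end{equation}
Indeed, a core is the intersection of the halfspaces defining its cell, each
moved inwards by $r$. Conversely, the second condition puts $D$ inside a core,
and the first puts that core inside $D$.

That thickening the hyperplanes leaves the law of the typical uncovered piece
unchanged goes back to Miles \cite{M}. We need the following version.

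\begin{Le}\label{Le:palm}
Let $\Lambda_r:=e^{-2r|\psi|}\gamma_Y\lambda_U\otimes\QQ$. For every compact
$K$, possibly empty, and measurable $g\ge0$,
\[
  \EE\!\!\sum_{D\text{ core of }Y\setminus[K]}\!\!g(D,Y\setminus[K])
  =\int\ind{F(D)\cap[K]=\varnothing}\,e^{\mu([K]\cap[D^r])}\,
  \EE g\big(D,(Y\setminus[K\cup D^r])\cup F(D)\big)\,\Lambda_r(dD).
\]
In particular, the cores of $Y$ have intensity measure $\Lambda_r$, and
$\QQ(R>r)=e^{-2r|\psi|}$.
\end{Le}

\begin{proof}
Define a measure $\nu$ on polytopes as follows. On those with exactly $n$
facets, it is the image of $\frac1{n!}\prod_{i\le n}2\,d\tau_i\,\psi(du_i)$
under $(u_i,\tau_i)_i\mapsto\bigcap_i\{x:\langle x,u_i\rangle\le\tau_i\}$. The
factors $2$ account for the two orientations of a hyperplane. Apply the
multivariate Mecke formula \cite[Corollary~3.2.3]{SW} to the hyperplanes $F(D)$
in \eqref{eq:core}, and shift each $\tau_i$ by $r$. This gives the asserted
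formula with $e^{-\mu([D^r])}\nu(dD)$ in place of $\Lambda_r(dD)$. The case
$r=0$, $K=\varnothing$ shows that $e^{-\mu([D])}\nu(dD)=\Lambda_0(dD)$. Finally,
$\mu([D^r])=\mu([D])+2r|\psi|$.
\end{proof}

\section{Asymptotics for cells with small inradii}\label{sec:small}
\subsection{Intermediary results}
As in \cite{CH,ST}, we compare the number of small cells with a $U$-statistic.
For $u\in\cC_k$, Cramer's rule gives a relation $\sum_ia_iu_i=0$ with $a_0>0$
and $|a_i|=\nabla(u_l:l\ne i)$. Parametrise hyperplanes $H(u_i,\tau_i)$,
$0\le i\le k$, by
\[
  \tau_i=\langle z,u_i\rangle+w\sgn a_i,\qquad (z,w)\in L(u)\times\RR .
\]
Expanding along the column of $w$ shows that this linear map has Jacobian
$\sum_i|a_i|$. For $w\ne0$ the hyperplanes bound a \emph{prism} of rank $k$,
which is the sum of $L(u)^\perp$ and a simplex in $L(u)$. Its inradius is $|w|$,
and the centres of its largest balls form the \emph{axis} $z+L(u)^\perp$.

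Fix $t>0$. Call a prism formed by hyperplanes of $X$ \emph{thin} if
$|w|\le t\rho^{-q}$ and its axis meets $\rho W$. Put $\bar z:=z/\rho$ and
$\bar w:=\rho^qw$. By the Mecke formula, expected sums over thin prisms of rank
$k$ are integrals against
\begin{equation}\label{eq:prism}
  \frac{\rho^{k-q}}{(k+1)!}\,\ind{u\in\cC_k,\ \bar z\in W|L(u),\ |\bar w|\le t}
  \sum_i|a_i|\;d\bar w\,d\bar z\,\varphi^{k+1}(du).
\end{equation}
This measure vanishes for $k>q$ and has mass $O(1/\rho)$ for $k<q$. For $k=q$ it
does not depend on $\rho$ and has mass $\chi t$. Let $S$ be the number of thin
prisms of rank $q$.

\begin{Prop}\label{Prop:prisms}
$S$ converges in distribution to $\Po(\chi t)$.
\end{Prop}

\begin{Le}\label{Le:prisms}
The following hold with high probability.
\begin{enumerate}[(i)]
\item Every cell $C$ with $z(C)\in\rho W$ and $R(C)\le t\rho^{-q}$ lies in a
thin prism of rank $q$ and inradius $R(C)$.
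\item If $q=d$, every thin prism of rank $q$ is a cell.
\item If $q<d$, every thin prism of rank $q$ contains at least $j$ cells which
have the same inradius as the prism and have their incentres in $\rho W$.
\end{enumerate}
\end{Le}

\subsection*{Proofs}
\begin{proof}[Proof of Proposition~\ref{Prop:prisms}]
Let $S_\delta$ count the thin prisms of rank $q$ with $\min_i|a_i|\ge\delta$. By
\eqref{eq:prism}, $\EE(S-S_\delta)$ does not depend on $\rho$ and tends to $0$
with $\delta$. So it suffices to show that the $n$-th factorial moment of
$S_\delta$ tends to $(\EE S_\delta)^n$ for each $n$.

Fix $i$ hyperplanes, where $1\le i\le q$. The tuples which complete them to a
prism counted by $S_\delta$ have $\mu^{q+1-i}$-measure at most $c\rho^{-i}$. To
see this, note that the first $q-i$ new hyperplanes must meet a ball of radius
$c\rho$, which gives a factor $c\rho^{q-i}$. Given these and the last normal,
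the identity $\sum_la_l\tau_l=w\sum_l|a_l|$ confines the last offset to an
interval of length $c\rho^{-q}/\delta$.

The factorial moment is the mean number of ordered $n$-tuples of distinct
prisms. By the Mecke formula, the tuples in which no hyperplane is shared
contribute $(\EE S_\delta)^n$. Any other tuple can be reordered so that its
first two prisms share between $1$ and $q$ hyperplanes. For each of the finitely
many patterns of sharing, integrate out the new hyperplanes of each prism, from
the last prism to the first. Every step gives a bounded factor, and the second
prism gives $O(1/\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Le:prisms}]
(i) The origin is in the convex hull of the outer normals of the facets touching
$B(z(C),R(C))$, since otherwise this ball could be moved and enlarged. A minimal
set of these normals with the same property is a circuit whose relation has
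positive coefficients. The corresponding hyperplanes bound a prism which
contains $C$, has inradius $R(C)$, and has $z(C)$ on its axis. This prism is
thin. By \eqref{eq:prism}, with high probability all thin prisms have rank $q$.

(ii) A thin prism of rank $d$ is a simplex of diameter at most $c(u)\rho^{-d}$.
For fixed $(u,\bar z,\bar w)$, the probability that an independent copy of $X$
meets it tends to $0$. By the Mecke formula and dominated convergence in
\eqref{eq:prism}, the mean number of thin simplices met by a further hyperplane
tends to $0$.

(iii) For almost every $(u,\bar z)$ in \eqref{eq:prism}, the flat
$\bar z+L(u)^\perp$ has positive dimension and meets the interior of $W$. Choose
distinct points $x_1,\dots,x_j$ in this intersection, measurably in
$(u,\bar z)$. For large $\rho$, the balls $B(\rho x_i,s)$ are disjoint and lie
in $\rho W$. The probability that a further hyperplane meets one of the balls
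$B(\rho x_i,|w|)$ is at most $2jt\rho^{-q}$. By dominated convergence again,
with high probability every thin prism of rank $q$ has the first property and
has no such further hyperplane. The cells containing the points $\rho x_i$ then
have inradius $|w|$. By \eqref{eq:diam}, they are distinct and their incentres
lie in $\rho W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(i) and Theorem~\ref{Th:simplex}]
The case $t=0$ is trivial, so let $t>0$ and work on the event of
Lemma~\ref{Le:prisms}. If $q=d$, the cells with incentre in $\rho W$ and
inradius at most $t\rho^{-d}$ are exactly the $S$ thin simplices. If $q<d$,
there is no such cell when $S=0$. When $q<d$ and $S\ge1$, both $m_\rho[1]$ and
$m_\rho[j]$ equal the least inradius of a thin prism of rank $q$.
Proposition~\ref{Prop:prisms} now gives the limit laws. Letting $t\to\infty$
gives the statements on ties and on simplices.
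\end{proof}

\section{Technical results}\label{sec:technical}
In this section $U=A\oplus E$ is an orthogonal decomposition with
$\ell:=\dim E\ge1$, and $\beta$ is any positive number. We assume that
\begin{enumerate}
\item[(H1)] $\psi(A)=0$, and $\psi(L)<\beta(\dim L-\dim A)$ for all subspaces
$A\subsetneq L\subsetneq U$;
\item[(H2)] $\psi(\dist(u,A)\le\varepsilon)=o(1/\log(1/\varepsilon))$ as
$\varepsilon\to0$.
\end{enumerate}
If $A=\{0\}$, then (H2) is automatic and $\lambda_A$ is a unit point mass. Fix
$t\in\RR$ and $b>0$, and define $r=r(t)$ by
\begin{equation}\label{eq:r}
  2r=\beta^{-1}\log\rho+t,\qquad\text{so that}\qquad
  e^{2r\beta}=e^{\beta t}\rho .
\end{equation}
We take $s_0>1/\beta$, so that $r\le s$ for large $\rho$.

\subsection{Poisson approximation}
We use a theorem of Bobrowski, Schulte and Yogeshwaran
\cite[Theorem~3.1]{BSY}, which extends one of Barbour and Brown.

\begin{Th}[\cite{BSY}]\label{Th:BSY}
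Let $\xi$ be a point process with finite intensity measure $\Lambda$ on a
locally compact second countable Hausdorff space. Let $\zeta$ be a Poisson
process with the same intensity measure. For $\Lambda$-almost every $D$, let
$\xi_D$ be coupled with $\xi$, measurably in $D$, and have the reduced Palm
distribution of $\xi$ at $D$. Then
\[
  \dKR(\xi,\zeta)\le2\int\EE\#(\xi\,\triangle\,\xi_D)\,\Lambda(dD).
\]
\end{Th}

The next two propositions treat the cases $|\psi|=\beta\ell$ and
$|\psi|<\beta\ell$.

\begin{Prop}\label{Prop:poisson}
Suppose that $Y$ is nondegenerate and $|\psi|=\beta\ell$. Let
$G:=G_A+\rho G_E$, where $G_E\subset B_E(0,b)$ is a Borel set and $G_A$ is a
union of a fixed number of balls of fixed radius in $A$, whose centres may
depend on $\rho$. Then the $\dKR$-distance between the process of cores with
incentre in $G$ and a Poisson process with the same intensity measure tends to
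$0$. If $A=\{0\}$, it is $O(\rho^{-\varepsilon})$ for some $\varepsilon>0$. If
in addition $\ell\ge2$ and $\psi$ is the uniform probability measure, it is
$O(s^2/\rho)$.
\end{Prop}

\begin{Prop}\label{Prop:vacant}
If $|\psi|<\beta\ell$, then $\cV_r(Y)$ meets $B_E(0,b\rho)$ with high
probability.
\end{Prop}

\subsection{A uniform bound for the hyperplanes meeting two balls}
Put $\theta:=1$ if $A=\{0\}$, and $\theta:=\rho^{-1/2}$ otherwise. Let $T$ be
the set of unit vectors $u$ with $\dist(u,A)\ge\theta$, and define
\[
  \sigma_w(x):=\psi(u\in T:|\langle x,u\rangle|\le w),\qquad
  \sigma:=\sigma_{5s},\qquad
  \omega:=s\,\psi(T^c)+\frac{s^2}{\theta\rho}.
\]
By (H2), $\omega\to0$. Considering each direction $u$ separately gives
\begin{equation}\label{eq:overlap}
  h_r(x)\le2r\sigma(x)+2\omega,\qquad
  \mu([K]\cap[K'])\le4s\,\sigma_{4s}(z-z')+4\omega,
\end{equation}
whenever $K\subset B(z,2s)$ and $K'\subset B(z',2s)$. For $u\in T$ and
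$\tau\in\RR$ we have
\begin{equation}\label{eq:slab}
  \lambda_E\big(v\in B_E(0,3b\rho):|\langle v,u\rangle-\tau|\le5s\big)
  \le c\,s\rho^{\ell-1}/\theta .
\end{equation}
So, by Fubini's theorem, uniformly in $a\in A$,
\begin{equation}\label{eq:mean}
  \rho^{-\ell}\int_{B_E(0,3b\rho)}s\,\sigma(a+v)\,dv\le\frac{cs^2}{\theta\rho}
  \le c\,\omega .
\end{equation}
This handles the positions with $\sigma<1/s$. The following lemma handles the
others.

\begin{Le}\label{Le:integral}
For every $\kappa>0$ there is $\varepsilon>0$ such that
\[
  I(\kappa):=\sup_{a\in A}\ \rho^{-\ell}\int_{B_E(0,3b\rho)}
  \ind{\sigma(a+v)\ge1/s}\,
  e^{2r\min\{\sigma(a+v),\,\beta\ell-\kappa\}}\,dv=O(\rho^{-\varepsilon}).
\]
\end{Le}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{Le:integral}]
For $0\le k<\ell$, let $\alpha_k$ be the maximum of $\psi(L)$ over the subspaces
$L\supset A$ of dimension $\dim A+k$. It exists by Lemma~\ref{Le:volume}. By
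(H1), $\alpha_0=0$, and we can choose $0<\delta\le\min\{\kappa,\beta/4\}$ such
that $\alpha_k+2\delta\le\beta k$ for $1\le k<\ell$.

Where $1/s\le\sigma<\delta$, the integrand is at most $c\rho^{1/4}$. By
\eqref{eq:mean} and Markov's inequality, this region contributes
$O(s^2\rho^{-1/4})$.

Partition the remaining region according to the largest $k\in\{0,\dots,\ell-1\}$
with $\sigma\ge\alpha_k+\delta$. On the $k$-th part,
\[
  \min\{\sigma,\beta\ell-\kappa\}\le\beta(k+1)-\delta .
\]
This follows from $\sigma<\alpha_{k+1}+\delta$ if $k+1<\ell$, and from
$\kappa\ge\delta$ if $k+1=\ell$. So the integrand is at most
$c\rho^{k+1-\delta/\beta}$ there. By Lemma~\ref{Le:volume}, the $k$-th part has
volume at most $cs^{k+1}\rho^{\ell-k-1}$. Its contribution is therefore
$O(s^{k+1}\rho^{-\delta/\beta})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:vacant}]
Let $Z:=\lambda_E(\cV_r(Y)\cap B_E(0,b\rho))$ and $\kappa:=\beta\ell-|\psi|$.
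Since
\begin{equation}\label{eq:twopoint}
  \PP(x,x'\in\cV_r(Y))=e^{-4r|\psi|+h_r(x-x')},
\end{equation}
Chebyshev's inequality gives
\[
  \PP(Z=0)\le\frac{\operatorname{Var}Z}{(\EE Z)^2}
  \le c\rho^{-\ell}\int_{B_E(0,2b\rho)}\big(e^{h_r(v)}-1\big)\,dv .
\]
Where $\sigma<1/s$, the function $h_r$ is bounded by \eqref{eq:overlap}, so the
integrand is at most $c(s\sigma+\omega)$. Elsewhere we use \eqref{eq:overlap}
together with $h_r\le2r|\psi|=2r(\beta\ell-\kappa)$. By \eqref{eq:mean} and
Lemma~\ref{Le:integral}, $\PP(Z=0)\le c(\omega+I(\kappa))\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:poisson}]
Here $\Lambda_r=\gamma_Ye^{-\beta\ell t}\rho^{-\ell}\lambda_U\otimes\QQ$, so the
mean number of cores with incentre in $G$ is bounded. Call a polytope
\emph{admissible} if its diameter is at most $s$ and its facet normals lie in
$T$. Let $\omega'$ be the $\QQ$-probability of not being admissible. Since
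$\psi(A)=0$, almost surely no facet normal lies in $A$. Hence $\omega'\to0$, and
$\omega'=O(\rho^{-2})$ if $A=\{0\}$.

Let $\cD$ be the set of admissible polytopes with incentre in $G$. Let $\xi$ be
the process of cores in $\cD$, and $\Lambda$ the restriction of $\Lambda_r$ to
$\cD$. Restricting both processes to $\cD$ changes their distance by at most
$c\omega'$. For $D,D'\in\cD$ we write $z,z'$ for the incentres, and $K:=D^r$,
$K':=(D')^r$. Then $K\subset B(z,2s)$ and $K'\subset B(z',2s)$. Put
\[
  Y_D:=(Y\setminus[K])\cup F(D),
\]
and let $\xi_D$ consist of the cores of $Y_D$ in $\cD\setminus\{D\}$. By
Lemma~\ref{Le:palm}, $\xi_D$ has the reduced Palm distribution of $\xi$ at $D$.
We apply Theorem~\ref{Th:BSY} in the space of nonempty compact convex sets.

Say that $D$ and $D'$ are \emph{linked} if at least one of the following holds:
\begin{enumerate}
\item[(L1)] $\sigma_{4s}(z-z')\ge1/s$;
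\item[(L2)] $F(D)\cap[K']\ne\varnothing$ or $F(D')\cap[K]\ne\varnothing$.
\end{enumerate}

\emph{Step 1: cores not linked to $D$.}
Let $D'$ not be linked to $D$. By \eqref{eq:core}, $D'$ is a core of $Y_D$ if
and only if it is a core of $Y\setminus[K]$, and this holds whenever it is a
core of $Y$. By Lemma~\ref{Le:palm}, the mean number of such $D'$ in
$\xi\triangle\xi_D$ is
\[
  \int\ind{D'\text{ not linked to }D}\big(e^{\mu([K]\cap[K'])}-1\big)
  \,\Lambda(dD')\le c\,\omega .
\]
For the inequality, the exponent is bounded by \eqref{eq:overlap}. So the
integrand is at most $c(s\sigma(z-z')+\omega)$, and \eqref{eq:mean} applies.

\emph{Step 2: cores of $\xi$ linked to $D$.}
After integration over $D$, their mean number is the $\Lambda^2$-measure of the
linked pairs. The pairs satisfying (L1) have measure at most $c\omega$, by
\eqref{eq:mean}. If $F(D)\cap[K']\ne\varnothing$, then $z'$ is within $2s$ of a
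hyperplane of $F(D)$. By \eqref{eq:slab}, symmetry, and the finiteness of the
mean number of facets,
\begin{equation}\label{eq:L2}
  \Lambda^2(\text{pairs satisfying (L2)})\le cs/(\theta\rho).
\end{equation}

\emph{Step 3: cores of $\xi_D$ linked to $D$.}
After integration over $D$, their mean number is the mean number of ordered
linked pairs of distinct cores of $\xi$. We count cores through the open unit
balls around their incentres. These balls are disjoint, and they lie in
$\cV_{r-1}$ and in $G^+:=G+B(0,1)$.

First consider the pairs which satisfy (L2) but not (L1). By symmetry, at the
cost of a factor $2$, we may assume $F(D)\cap[K']\ne\varnothing$. Given $D$, let
$O$ be the union of the open unit balls around all $z'\in G$ which are within
$2s$ of a hyperplane of $F(D)$ and satisfy $\sigma_{4s}(z-z')<1/s$. By
\eqref{eq:slab}, $\lambda_U(O)\le c\,\#F(D)\,s\rho^{\ell-1}/\theta$. For
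$x\in O$, the ball $B(x,r-1)$ lies in $B(z',2s)$ for one such $z'$. So
\eqref{eq:overlap} gives
\[
  \PP(x\in\cV_{r-1}(Y_D))\le e^{-2(r-1)|\psi|+4+4\omega}\le c\rho^{-\ell}.
\]
Integrating over $x$ and $D$ shows that these pairs contribute at most
$cs/(\theta\rho)$.

Now consider the pairs satisfying (L1). By nondegeneracy,
\[
  \kappa:=\min_{|v|=1}\int|\langle v,u\rangle|\,\psi(du)>0 .
\]
The function $h_{r-1}$ is nonincreasing along rays from the origin. Evaluating
it at distance $2(r-1)$ gives
\begin{equation}\label{eq:disjoint}
  h_{r-1}(x)\le2(r-1)(|\psi|-\kappa)\qquad\text{for }|x|\ge2(r-1).
\end{equation}
Take two distinct cores satisfying (L1), and points $x\in B(z,1)$ and
$x'\in B(z',1)$. Then $|x-x'|\ge2(r-1)$ and $\sigma(x-x')\ge1/s$. By
\eqref{eq:twopoint}, the mean number of such pairs of cores is at most
\[
  c\rho^{-2\ell}\int_{G^+}\!\int_{G^+}
  \ind{|x-x'|\ge2(r-1),\ \sigma(x-x')\ge1/s}\,e^{h_{r-1}(x-x')}\,dx\,dx' .
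\]
By \eqref{eq:overlap} and \eqref{eq:disjoint}, this is at most $cI(\kappa)$.

\emph{Step 4: conclusion.}
The distance is at most $c(\omega+\omega'+I(\kappa))$. If $A=\{0\}$, then
$\omega=s^2/\rho$. So Lemma~\ref{Le:integral} gives the first two assertions.
For the uniform probability measure and $\ell\ge2$,
\begin{equation}\label{eq:uniform}
  c^{-1}\min\{1,w/|x|\}\le\psi(|\langle x,u\rangle|\le w)\le c\,w/|x| .
\end{equation}
Hence $\sigma(x)\ge1/s$ forces $|x|\le cs^2$, and
$I(\kappa)\le cs^{2\ell}\rho^{-\ell\kappa}$. This is $o(1/\rho)$, because
$\kappa=\int|\langle e_1,u\rangle|\,\psi(du)>\int\langle
e_1,u\rangle^2\,\psi(du)=1/\ell$.
\end{proof}

\section{Asymptotics for cells with large inradii}\label{sec:large}
From now on $\beta$ is the constant of the introduction and $r=r(t)$ is given by
\eqref{eq:r}. We fix $b$ such that $W$ lies in the interior of $B(0,b)$.

\subsubsection*{Notation}
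\begin{itemize}
\item Fix a maximal chain $\{0\}=V_0\subsetneq V_1\subsetneq\dots\subsetneq
V_p=V_*$ of critical subspaces. Put $d_i:=\dim V_i-\dim V_{i-1}$,
$d_*:=\dim V_*$ and $W_*:=W|V_*$.
\item Let $\varphi_i$ be the restriction of $\varphi$ to $V_i\setminus V_{i-1}$.
It has mass $\beta d_i$. Let $U_i$ be the span of its support, let
$A_i:=U_i\cap V_{i-1}$, and let $E_i$ be the orthogonal complement of $A_i$ in
$U_i$.
\item The hyperplanes of $X$ with normal in $V_i\setminus V_{i-1}$ induce a
nondegenerate process $X_i$ in $U_i$, with cell intensity $\gamma_i$ and typical
cell law $\QQ_i$. The processes $X_1,\dots,X_p$ are independent.
\item The hyperplanes with normal in $V_i$ induce a process $X_{\le i}$ in
$V_i$. It is nondegenerate, since proper subspaces of $V_i$ have mass less than
$\beta\dim V_i$. Put $X_*:=X_{\le p}$, with cell intensity $\gamma_*$.
\end{itemize}
The subspace $U_i+V_{i-1}$ of $V_i$ has mass $\beta\dim V_i$, so it equals
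$V_i$. Hence $V_i$ is the direct sum, not necessarily orthogonal, of $V_{i-1}$
and $E_i$, and $\dim E_i=d_i$.

\paragraph{The Poisson cascade}
Let $\Theta_i$ be the image, under $(v,a,Z)\mapsto(v,a+Z)$, of the measure
\[
  \gamma_i\,e^{-\beta d_it}\,\ind{|v|\le b}\;
  \lambda_{E_i}(dv)\,\lambda_{A_i}(da)\,\QQ_i(dZ).
\]
We construct random sets $\Xi_i$ of pairs $(x,P)$, where $x\in V_i$ and $P$ is a
polytope in $V_i$. Start with $\Xi_0:=\{(0,\{0\})\}$. Given $\Xi_{i-1}$, take
independent Poisson processes $\Pi_y$ with intensity $\Theta_i$, one for each
\emph{distinct} value $y$ of $x|A_i$ with $(x,P)\in\Xi_{i-1}$. For each
$(x,P)\in\Xi_{i-1}$ and each $(v,Z)\in\Pi_{x|A_i}$, define $x'\in V_i$ and $P'$
by
\begin{equation}\label{eq:offspring}
  x'|V_{i-1}=x,\qquad x'|E_i=v,\qquad
  P':=\{w\in V_i: w|V_{i-1}\in P,\ w|U_i\in Z\}.
\end{equation}
Let $\Xi_i$ consist of those pairs $(x',P')$ for which $P'$ has interior points.
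This requires $Z|A_i$ to meet $P|A_i$. Such $(v,Z)$ have finite
$\Theta_i$-measure, since the diameter has all moments under $\QQ_i$. So each
$\Xi_i$ is almost surely finite. Finally, put
\[
  N_t:=\#\{(x,P)\in\Xi_p:x\in W_*\}.
\]
When $p=1$, $N_t$ is Poisson with mean
$\gamma_*\lambda_{V_*}(W_*)e^{-\beta d_*t}$. The next proposition shows in
particular that the law of $N_t$ never depends on the chain or on $b$.

\begin{Prop}\label{Prop:cascade}
Assume \eqref{eq:log}. The number of cells of $X_*$ with incentre in $\rho W_*$
and inradius greater than $r(t)$ converges in distribution to $N_t$. Moreover,
in probability, $N_t\to0$ as $t\to\infty$ and $N_t\to\infty$ as $t\to-\infty$.
\end{Prop}

\begin{Rk}
In example \eqref{eq:example} we have $\beta=1/2$, $V_1=A_2=\RR e_1$,
$U_2=\RR^2$, $\gamma_1=1/2$ and $\gamma_2=1/(4\pi)$. There are $\Po(y/2)$ pairs
in $\Xi_1$ with $x\in[0,1]e_1$. Their intervals $P$ have independent exponential
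lengths $|P|$ of mean $2$. A vertical line meets on average $1/\pi$ cells of
$X_2$ per unit length. So each of these pairs gives rise to
$\Po(y/\pi+y|P|/(4\pi))$ pairs of $\Xi_2$ located in $W$. Averaging over $|P|$
gives \eqref{eq:example}.
\end{Rk}

\subsection*{Proofs}
\begin{proof}[Proof of Proposition~\ref{Prop:cascade}]
\emph{Step 1: Proposition~\ref{Prop:poisson} applies to each $X_i$.}
Let $A_i\subsetneq L\subsetneq U_i$. Then $L+V_{i-1}$ lies strictly between
$V_{i-1}$ and $V_i$, so it is not critical. Therefore
\[
  \varphi_i(L)\le\varphi(L+V_{i-1})-\varphi(V_{i-1})<\beta(\dim L-\dim A_i),
\]
which gives (H1). For $u\in U_i\setminus A_i$ we have
$0<\dist(u,V_{i-1})\le\dist(u,A_i)$, so \eqref{eq:log} gives (H2).

\emph{Step 2: an exact recursion.}
A ball lies in a cell of $X_{\le i}$ if and only if its projections lie in cells
of $X_{\le i-1}$ and $X_i$. Thus the cores of $X_{\le i}$ are exactly the sets
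\[
  \{w\in V_i:w|V_{i-1}\in D,\ w|U_i\in D'\}
\]
which have interior points, where $D$ is a core of $X_{\le i-1}$ and $D'$ is a
core of $X_i$. Each arises from a unique pair $(D,D')$. For $y\in A_i$ put
\[
  \Pi^\rho_y:=\{(v,Z):v\in B_{E_i}(0,b),\ z(Z)\in A_i,\
  \rho(y+v)+Z\text{ is a core of }X_i\}.
\]
By Lemma~\ref{Le:palm} and \eqref{eq:r}, this process has intensity measure
$\Theta_i$. Define $\Xi^\rho_i$ by the rule \eqref{eq:offspring}, with
$\Pi^\rho_y$ in place of $\Pi_y$. In that rule $x'|U_i=x|A_i+v$. By induction,
$(x,P)\mapsto\rho x+P$ is a bijection from $\Xi_p^\rho$ onto the set of cores of
$X_*$ whose constituent cores $D_i$ of $X_i$ all satisfy
$z(D_i)|E_i\in B(0,b\rho)$. By \eqref{eq:diam} for the $X_i$, with high
probability this set contains every core of $X_*$ with incentre in $\rho W_*$.

\emph{Step 3: $\Xi^\rho_i\to\Xi_i$ in total variation.}
We use induction on $i$. Since $X_i$ is independent of $\Xi^\rho_{i-1}$, both
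$\Xi^\rho_i$ and $\Xi_i$ are obtained from their predecessors by transition
kernels. By the induction hypothesis and dominated convergence, it suffices to
show that these kernels converge in total variation at each fixed finite
configuration. Fix one, and let $y_1,\dots,y_n$ be its distinct values of
$x|A_i$.

A pair $(v,Z)$ is used only if $Z|A_i$ meets a fixed bounded set. The
$\Theta_i$-measure of such pairs with $|z(Z)|>b'$ tends to $0$ as $b'\to\infty$.
We may therefore discard them, with an error that is small uniformly in $\rho$.
The pairs of $\Pi^\rho_{y_k}$ with $|z(Z)|\le b'$ correspond to the cores of
$X_i$ with incentre in
\[
  B_{A_i}(\rho y_k,b')+B_{E_i}(0,b\rho).
\]
For large $\rho$ these $n$ sets are disjoint. Apply
Proposition~\ref{Prop:poisson} to their union. It shows that the $n$ restricted
processes converge jointly, in total variation, to independent Poisson
processes. This completes the induction.

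\emph{Step 4: the count.}
With high probability, the number in the proposition equals
\[
  \#\{(x,P)\in\Xi^\rho_p:x+z(P)/\rho\in W_*\}.
\]
For open $O\subset V_*$, Step~3, Fatou's lemma and Lemma~\ref{Le:palm} give
\[
  \EE\#\{(x,P)\in\Xi_p:x\in O\}\le\gamma_*e^{-\beta d_*t}\lambda_{V_*}(O).
\]
So almost surely no pair of $\Xi_p$ has $x\in\partial W_*$, and Step~3 gives the
convergence to $N_t$. The same bound shows that $N_t\to0$ as $t\to\infty$.

For $t\to-\infty$, choose nonempty open sets $O_i\subset B_{E_i}(0,b)$ such that
$\{x\in V_*:x|E_i\in O_i\text{ for all }i\}\subset W_*$. The pairs $(v,Z)$ with
$v\in O_i$ and $0\in\operatorname{int}Z$ have $\Theta_i$-measure
$ce^{-\beta d_it}$, which tends to infinity. In \eqref{eq:offspring}, if $0$ is
interior to $P$ and to $Z$, then it is interior to $P'$. Following such pairs
through the $p$ levels shows that $N_t\to\infty$.
\end{proof}

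\begin{proof}[Proof of Theorem~\ref{Th:main}(iii)]
If $V_*=\RR^d$, this is Proposition~\ref{Prop:cascade}. Suppose $V_*\ne\RR^d$.
Let $M_*$ be the largest inradius of a cell of $X_*$ with incentre in
$\rho W_*$, and let $\rho x_*$ be the incentre of such a cell. By
Proposition~\ref{Prop:cascade}, it suffices to show that
$M_\rho[1]=M_\rho[j]=M_*$ with high probability.

Fix $t_1<t_2$ and $\eta>0$, and consider the following events:
\begin{itemize}
\item $r(t_1)<M_*\le r(t_2)$;
\item no cell of $X_*$ with inradius greater than $r(t_1)$ has its incentre
within $\eta\rho$ of $\partial(\rho W_*)$;
\item the event in \eqref{eq:diam} holds for $X$ and for $X_*$.
\end{itemize}
By Proposition~\ref{Prop:cascade} and Lemma~\ref{Le:palm}, we can make the
probability of their intersection as close to $1$ as we wish for large $\rho$,
by choosing first $t_1,t_2$ and then $\eta$. We work on this intersection.

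A cell of $X$ with incentre in $\rho W$ projects into a cell of $X_*$. The
latter has at least the same inradius, and its incentre is within $s$ of
$\rho W_*$. Hence $M_\rho[1]\le M_*$.

The interior of $W$ projects onto the interior of $W_*$. By compactness, there
is $\eta'>0$ with the following property: if $x\in W_*$ and
$\dist(x,\partial W_*)\ge\eta$, then $x+V_*^\perp$ contains the centres of $j$
disjoint balls of radius $2\eta'$ lying in $W$. Condition on $X_*$ and choose
such centres $x_1,\dots,x_j$ for $x_*$.

The process $Y:=X\setminus X_*$ is stationary and independent of $X_*$. No
subspace $L\supsetneq V_*$ is critical, so
$\varphi(L\setminus V_*)<\beta(\dim L-d_*)$ for all such $L$, including $\RR^d$.
Together with \eqref{eq:log}, this shows that Proposition~\ref{Prop:vacant}
applies to $Y$ with $U=\RR^d$ and $A=V_*$. So with high probability each of the
sets $\rho x_k+B_{V_*^\perp}(0,\eta'\rho)$ contains a point of
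$\cV_{r(t_2)}(Y)$. These $j$ points project to $\rho x_*$, so they are at
distance at least $M_*$ from every hyperplane of $X$. By \eqref{eq:diam}, their
cells are distinct and have incentres in $\rho W$. Hence $M_\rho[j]\ge M_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(ii)]
Since $A_1=\{0\}$, Proposition~\ref{Prop:poisson} applies to $X_1$ without
\eqref{eq:log}. By \eqref{eq:diam}, with high probability every cell of $X$ with
incentre in $\rho W$ projects into a cell of $X_1$ with incentre in
$B(0,b\rho)$. Therefore, with $c$ independent of $t$,
\begin{equation}\label{eq:upper}
  \liminf_{\rho\to\infty}\PP\big(2M_\rho[1]\le\beta^{-1}\log\rho+t\big)
  \ge\exp\big(-ce^{-\beta d_1t}\big).
\end{equation}
Letting $t\to\infty$ gives the upper bound.

For the lower bound, let $\beta'>\beta$. Proposition~\ref{Prop:vacant} applies
to $X$ with $A=\{0\}$, $t=0$ and $\beta'$ in place of $\beta$. Apply it to the
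dilates by $\rho$ of $j$ disjoint closed balls in the interior of $W$. With
\eqref{eq:diam}, this gives $2M_\rho[j]\ge(\log\rho)/\beta'$ with high
probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:rate}(i)]
Under \eqref{eq:SC} we have $\beta=1/d$, and Proposition~\ref{Prop:poisson}
applies to $X$ with $A=\{0\}$ and $G=\rho W$. The map
$D\mapsto(z(D)/\rho,\,t+2R(D))$ sends the cores to $\xi_{\rho,t}$. By
Lemma~\ref{Le:palm}, it sends their intensity measure to that of $\zeta_t$. This
gives the rate, and hence the Gumbel limit.

Suppose that \eqref{eq:SC} fails. If $\beta>1/d$, then
$\PP(2M_\rho[1]\le d\log\rho+t)\to1$ by Theorem~\ref{Th:main}(ii). If
$\beta=1/d$, there is a nontrivial critical subspace, and we choose the chain
through it. Then $\beta d_1<1$, so the right-hand side of \eqref{eq:upper}
exceeds $\exp(-\gamma\lambda_d(W)e^{-t})$ when $t$ is sufficiently negative.
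\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:rate}(ii)]
The upper bound follows from Proposition~\ref{Prop:poisson} as in part (i). For
the lower bound we may take $t$ as large as we wish, since increasing $t$
restricts both processes. We use the notation of the proof of
Proposition~\ref{Prop:poisson}, with $Y=X$ and $G=\rho W$. Put $N:=\#\xi$,
$N_D:=\#\xi_D$ and
\[
  \Delta:=\Lambda(\cD)\,\PP(N=0)-\PP(N=1).
\]
This quantity would vanish if $N$ were Poisson. As $\omega'=O(\rho^{-2})$, it
follows that $|\Delta|\le c\,\dKR(\xi_{\rho,t},\zeta_t)+O(\rho^{-2})$. So it
suffices to prove $\Delta\ge cs^2/\rho$.

The Palm property gives $\PP(N=1)=\int\PP(N_D=0)\,\Lambda(dD)$. Hence
\begin{equation}\label{eq:Delta}
  \Delta=\int\PP(N=0<N_D)\,\Lambda(dD)-\int\PP(N_D=0<N)\,\Lambda(dD).
\end{equation}
If $N_D=0<N$, then $\xi$ contains a core linked to $D$, by Step~1 of that proof.
By \eqref{eq:uniform}, (L1) forces $|z-z'|\le cs^2$. With \eqref{eq:L2}, this
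shows that the linked pairs have $\Lambda^2$-measure $O(s/\rho)$. So the second
integral in \eqref{eq:Delta} is $O(s/\rho)$.

To bound the first integral from below, fix $a$ with $\QQ(\diam\le a)>0$. Call a
pair $(D,D')\in\cD^2$ \emph{good} if it is not linked, both diameters are at
most $a$, and $|z-z'|\ge2s^2$. The $\Lambda^2$-measure of the good pairs is
bounded away from $0$. For a good pair, let $\mathcal{E}(D,D')$ be the event
that
\begin{enumerate}[(a)]
\item $D'$ is a core of $X\setminus[K]$;
\item some hyperplane of $X\cap[K]$ meets $B(z',r-a)$;
\item every point of $\cV_r(X\setminus[K])\cap\rho W$ is within $2r$ of $z$ or
of $z'$.
\end{enumerate}
On this event, $D$ and $D'$ are cores of $X_D$, and (c) gives $\xi_D=\{D'\}$. In
particular, for fixed $D$, the events for different $D'$ are disjoint. By (b),
$D'$ does not meet $\cV_r(X)$. So the incentre of any core of $X$ lies in a cell
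of $X\setminus[K]$ other than that of $z'$, and is more than $2r$ from $z'$. By
(c), we then have $N=0$ unless $X$ has a core with incentre in $B(z,2r)$. The
latter event has probability $O(s^d\rho^{-d})$. Therefore
\begin{equation}\label{eq:lower}
  \PP(N=0<N_D)\ge\EE\sum_{D':\,(D,D')\text{ good}}\mathbf 1_{\mathcal{E}(D,D')}
  -O(s^d\rho^{-d}).
\end{equation}

We apply Lemma~\ref{Le:palm} to $X\setminus[K]$, which is independent of
$X\cap[K]$. Since $K\supset B(z,r-a)$, and since adding $F(D')$ only shrinks the
vacant set, the expectation in \eqref{eq:lower} is at least
\[
  \int\ind{(D,D')\text{ good}}\,\big(1-e^{-h_{r-a}(z-z')}\big)\,
  \big(1-f(D,D')\big)\,\Lambda(dD').
\]
Here $f(D,D')$ is the probability that (c) fails with $X':=X\setminus[K\cup K']$
in place of $X\setminus[K]$. By \eqref{eq:uniform} and $|z-z'|\le2b\rho$, the
first bracket is at least $cs^2/\rho$.

It remains to show that $f\le1/2$. If (c) fails for $X'$, then $\cV_{r-1}(X')$
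contains a unit ball inside the set $O$ of points of $G^+$ at distance at least
$2(r-1)$ from both $z$ and $z'$. We have $\mu([K]\setminus[B(z,r-1)])\le2a+2$,
and likewise for $K'$. Markov's inequality gives
\[
  f(D,D')\le c\,e^{-t}\rho^{-d}\int_O e^{h_{r-1}(x-z)+h_{r-1}(x-z')}\,dx ,
\]
with $c$ independent of $t$. By \eqref{eq:uniform}, $h_{r-1}$ is bounded outside
$B(0,s^2)$ by a constant independent of $t$. So the points at distance at least
$s^2$ from both $z$ and $z'$ contribute at most $ce^{-t}$. The other points of
$O$ have volume $O(s^{2d})$. At each of them, one term of the exponent is
bounded, and the other is at most $2r(1-\kappa)$ by \eqref{eq:disjoint}. They
contribute $O(s^{2d}\rho^{-d\kappa})$. Hence $f\le1/2$ for all good pairs, once
$t$ and then $\rho$ are large.

Integrating \eqref{eq:lower} over $D$ and using \eqref{eq:Delta}, we obtain
$\Delta\ge cs^2/\rho-O(s/\rho)$, as required.
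\end{proof}

\appendix
\section{Technical lemmas}
The first lemma is a standard estimate, which we prove for completeness. The
second needs no assumption on the finite measure $\psi$.

\begin{Le}\label{Le:diameter}
Let $Y$ be nondegenerate. There is $c$ such that, for all $w>0$, the probability
that a cell of diameter greater than $w$ meets $B(0,1)$ is at most $ce^{-w/c}$,
and $\QQ(\diam>w)\le ce^{-w/c}$. Consequently \eqref{eq:diam} holds if $s_0$ is
large enough.
\end{Le}

\begin{Le}\label{Le:volume}
Let $U=A\oplus E$ be an orthogonal decomposition and let $0\le k<\ell=\dim E$.
Then $\psi(L)$ attains a maximum $\alpha_k$ on the subspaces $L\supset A$ of
dimension $\dim A+k$. For each $\delta>0$ there is $c$ such that, for all
$a\in A$ and $w,R>0$,
\[
  \lambda_E\big(v\in B_E(0,R):
  \psi(|\langle a+v,u\rangle|\le w)\ge\alpha_k+\delta\big)
  \le c\,w^{k+1}R^{\ell-k-1}.
\]
\end{Le}

\begin{proof}[Proof of Lemma~\ref{Le:diameter}]
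Let $n:=\dim U$ and choose a basis $v_1,\dots,v_n$ in the support of $\psi$.
Take $2n$ caps around the vectors $\pm v_i$, so small that for some $c_0>0$
every choice of one vector $u_l$ from each cap satisfies
$\max_l\langle x,u_l\rangle\ge c_0|x|$ for all $x$. With probability at least
$1-ce^{-w/c}$, each cap contains the normal $u$ of some $H(u,\tau)\in Y$ with
$1<\tau<c_0w/2$. Every cell meeting $B(0,1)$ then lies in $B(0,w/2)$. This
proves the first bound.

At most $2^{\#(Y\cap[B(0,1)])}$ cells meet $B(0,1)$, and this variable is square
integrable. The Cauchy--Schwarz inequality now bounds the mean number of cells
with incentre in $B(0,1)$ and diameter greater than $w$, which gives the second
bound. For \eqref{eq:diam}, cover $B(0,b\rho)$ by $O(\rho^n)$ unit balls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Le:volume}]
The subspaces in question form a compact set. If $L_n\to L$ and $\eta_n\to0$,
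then for every $\varepsilon>0$ the set of unit vectors with
$\dist(u,L_n)\le\eta_n$ is eventually contained in
$\{\dist(u,L)\le\varepsilon\}$. Hence
$\limsup_n\psi(\dist(u,L_n)\le\eta_n)\le\psi(L)$. It follows that the maximum is
attained. It also follows that there is $\eta>0$ such that
\[
  \psi(\dist(u,L)\le\eta)\le\alpha_k+\delta/2
  \qquad\text{whenever }L\supset A\text{ and }\dim L\le\dim A+k .
\]

Call $(u_0,\dots,u_k)$ \emph{spread} if
$\dist(u_i,A+\operatorname{span}(u_0,\dots,u_{i-1}))>\eta$ for every $i$. Let
$v$ belong to the set in the statement. Choosing $u_0,\dots,u_k$ in turn, we see
that the spread tuples with $|\langle a+v,u_i\rangle|\le w$ for all $i$ have
$\psi^{k+1}$-measure at least $(\delta/2)^{k+1}$.

On the other hand, a spread tuple satisfies
$\nabla(u_0|E,\dots,u_k|E)>\eta^{k+1}$. So for a fixed spread tuple, the points
$v\in B_E(0,R)$ satisfying these $k+1$ inequalities have volume at most
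$(2w/\eta)^{k+1}(2R)^{\ell-k-1}$. Fubini's theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSY} O.~Bobrowski, M.~Schulte and D.~Yogeshwaran. Poisson process
approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5
(2022). arXiv:2104.13261.

\bibitem{Bol} B.~Bollob\'as. Threshold functions for small subgraphs.
\emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981).

\bibitem{BW} B.~Bollob\'as and J.~C. Wierman. Subgraph counts and containment
probabilities of balanced and unbalanced subgraphs in a large random graph.
\emph{Ann. New York Acad. Sci.} 576 (1989).

\bibitem{B} G.~Bonnet. Small cells in a Poisson hyperplane tessellation.
\emph{Adv. Appl. Math.} 95 (2018). arXiv:1702.01964.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang. The
logarithmic Minkowski problem. \emph{J. Amer. Math. Soc.} 26 (2013).

\bibitem{CH} N.~Chenavier and R.~Hemsley. Extremes for the inradius in the
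Poisson line tessellation. \emph{Adv. Appl. Probab.} 48 (2016).
arXiv:1502.00135, whose numbering we follow.

\bibitem{M} R.~E. Miles. Random polygons determined by random lines in a plane,
I and II. \emph{Proc. Nat. Acad. Sci. USA} 52 (1964).

\bibitem{O} M.~Otto. Extremal behavior of large cells in the Poisson hyperplane
mosaic. \emph{Electron. J. Probab.} 28 (2023), article 162. arXiv:2106.14823.

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}.
Springer, 2008.

\bibitem{ST} M.~Schulte and C.~Th\"ale. The scaling limit of Poisson-driven
order statistics with applications in geometric probability. \emph{Stochastic
Process. Appl.} 122 (2012). arXiv:1201.5282.
\end{thebibliography}

\end{document}
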